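\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ho}{\operatorname{H}}

\begin{document}

\title{Finite groups of outer automorphisms of aspherical manifolds and Poincar\'e duality groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf keywords:} Poincar\'e duality groups, aspherical manifolds, outer automorphism groups, Smith theory.

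\begin{abstract}
We prove that the finite subgroups of the outer automorphism group of a Poincar\'e duality group have bounded rank. The bound is explicit and depends only on the dimension and the Betti numbers. For closed aspherical manifolds this is a version of the Mann--Su theorem in which the finite group is not assumed to act on the manifold. It follows that there is an infinite finitely presented group with no non-trivial outer action on the fundamental group of any closed aspherical manifold.
\end{abstract}

\section{Introduction}

\noindent Let $M$ be a closed aspherical manifold with fundamental group $G$. The homotopy classes of self-equivalences of $M$ form the group $\Out(G)$. Arithmetic groups such as $\operatorname{GL}_n(\Z)$ and the extended mapping class groups of closed surfaces arise in this way, and it is natural to ask which of their features hold for every $M$. One such feature is the \emph{Minkowski property}, that the finite subgroups have bounded order. Daura Serrano \cite{DS} has shown that, when the centre of $G$ is finitely generated, this property of $\Out(G)$ controls the large finite groups acting on $M$. He has also established it for lattices in connected Lie groups. For general $M$ it is open. To our knowledge it has not even been excluded that $\Out(G)$ contains a copy of every finite group. This last problem is the one we settle here.

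For groups which really act on $M$ there is a classical restriction. Mann and Su \cite{MS} bounded the rank of an elementary abelian $p$-group acting effectively on a closed manifold in terms of the dimension and the mod $p$ Betti numbers. If $G$ has trivial centre, a theorem of Borel (see \cite{CR}) says that any finite group acting effectively on $M$ embeds in $\Out(G)$. But one cannot go back. A finite subgroup of $\Out(G)$ need not come from an action on $M$, as shown by Raymond and Scott \cite{RS} and, for centreless $G$, by Block and Weinberger \cite{BW}.

We show that the conclusion of Mann and Su holds without an action, and indeed without a manifold. For a Poincar\'e duality group $G$ put
$$b_p(G):=\sum_i\dim\Ho^i(G,\mathbb F_p),\qquad b(G):=\max_p b_p(G).$$
The maximum exists because the integral homology of $G$ is finitely generated.

\bigskip
\noindent{\bf Theorem A:} {\sl Let $G$ be a Poincar\'e duality group of dimension $n\geq1$, for example the fundamental group of a closed aspherical $n$-manifold.
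\begin{itemize}
\item[i)] If $G$ has trivial centre, every elementary abelian $p$-subgroup of $\Out(G)$ has rank at most $(n+1)\sqrt{b_p(G)}$.
\item[ii)] Whatever the centre, every finite $p$-subgroup of $\Out(G)$ can be generated by $3(n+1)^2b_p(G)$ elements.
\item[iii)] Every finite subgroup of $\Out(G)$ can be generated by $3(n+1)^2b(G)+1$ elements.
\end{itemize}}
\bigskip

We do not assume that $G$ is finitely presented or residually finite, or that its centre is finitely generated. Only the passage from ii) to iii) depends on the classification of finite simple groups. Writing $\SAut(F_m)$ for the special automorphism group of the free group of rank $m$, we deduce:

\bigskip
\noindent{\bf Corollary B:} {\sl Let $G$ be a Poincar\'e duality group of dimension $n\geq1$.
\begin{itemize}
\item[i)] Every homomorphism from Thompson's group $V$ to $\Out(G)$ is trivial.
\item[ii)] If $m\geq 9(n+1)^2b_3(G)+3$, every homomorphism from $\SAut(F_m)$ or $\SL_m(\Z)$ to $\Out(G)$ is trivial.
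\end{itemize}}
\bigskip

The substitute for an action on $M$ is the classifying space for proper actions of a finite extension $\Gamma$ of $G$. This space has finite dimension, but its dimension is not bounded in advance and it need not be cocompact. In fact the centralizers of finite subgroups need not be of type $\FP_\infty$ \cite{DL}. What survives is Smith theory. Mart\'{\i}nez-P\'erez \cite{MP} proved that for a finite $p$-subgroup $H\leq\Gamma$ the group $C_G(H)$ satisfies Poincar\'e duality over $\mathbb F_p$, extending a result of Farrell and Lafont \cite{FL} for hyperbolic groups. A coarse Smith theory, under a tameness hypothesis, is developed by Hambleton and Savin in \cite{HS}.

In Section \ref{first} we pass from subgroups of $\Out(G)$ to extensions of $G$. In Section \ref{smith} we carry Borel's formula \cite[Chapter XIII]{Bo} over to the dimensions of the groups $C_G(H)$, which bounds the ranks of the stabilizers. Section \ref{elementary} deals with the rest of the quotient $\Gamma/G$, by the spectral sequence count of \cite{MS}. The proofs are completed in Section \ref{outer}.

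Theorem A does not prove the Minkowski property. It reduces that property to cyclic subgroups (Corollary \ref{minkowski}), and so leaves the following question.

\bigskip
\noindent{\bf Question C:} If $G$ is a Poincar\'e duality group, is there a bound on the orders of the torsion elements of $\Out(G)$?
\bigskip

Section \ref{examples} shows that no such bound can depend on $n$ and $b(G)$ alone. It also shows that neither the Betti numbers nor asphericity can be removed from Theorem A.

Throughout, $p$ is a prime and $F=\mathbb F_p$. Cohomology has coefficients in $F$ unless others are displayed.

\section{Basics on finite extensions and first reductions}\label{first}

\noindent A \emph{Poincar\'e duality group of dimension $n$} is a group $G$ of type $\FP$ over $\Z$ such that $\Ho^i(G,\Z G)$ is infinite cyclic for $i=n$ and zero otherwise (see \cite[VIII.10]{Br}). From now until the end of Section \ref{outer}, $G$ is such a group and $n\geq1$.

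The group $G$ is torsion free and $\cd G=n$. By universal coefficients, $\Ho^*(G,FG)$ is one-dimensional and lies in degree $n$. We shall use Strebel's theorem \cite{St}: every subgroup of infinite index in $G$ has cohomological dimension less than $n$.

By a \emph{finite extension} of $G$ we mean a group $\Gamma$ containing $G$ as a normal subgroup of finite index. Let $T(\Gamma)$ be the set of elements of finite order in $\Gamma$ whose centralizer has finite index.

\begin{definition}
A finite extension $\Gamma$ of $G$ is \emph{effective} if $T(\Gamma)=1$.
\end{definition}

If $\Gamma$ is effective, then so is every subgroup of $\Gamma$ containing $G$.

\begin{lemma}\label{effective}
Let $\Gamma$ be a finite extension of $G$. Then $T=T(\Gamma)$ is a finite normal subgroup which centralizes $G$, and $\Gamma/T$ is an effective finite extension of $G$.
\end{lemma}
\begin{proof}
The elements whose centralizer has finite index form a normal subgroup in which all conjugacy classes are finite. In such a group the torsion elements form a subgroup \cite{Ne}, so $T$ is a normal subgroup of $\Gamma$. Since $G$ is torsion free, $T\cap G=1$. Hence $T$ is finite, $[T,G]=1$ and $G$ embeds in $\Gamma/T$.

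Every finite normal subgroup of $\Gamma$ lies in $T$. This applies to the preimage of $T(\Gamma/T)$, so $T(\Gamma/T)=1$.
\end{proof}

When $G$ has non-trivial centre, a subgroup of $\Out(G)$ need not be induced by an extension. The remedy is to enlarge the finite group, a device used by Lee and Raymond for flat manifolds \cite{LR}.

\begin{lemma}\label{lift}
Let $P\leq\Out(G)$ be a finite $p$-group. There is an effective finite extension $\Gamma$ of $G$ such that $\Gamma/G$ is a $p$-group whose image in $\Out(G)$ is $P$. If $G$ has trivial centre, we may take $\Gamma/G=P$.
\end{lemma}
\begin{proof}
Let $Z$ be the centre of $G$ and $m=|P|$. The group $Z$ is torsion free, and has rank at most $n$ because $\cd G=n$. Thus $Z/mZ$ is a finite $p$-group.

A homomorphism $Q\to\Out(G)$ determines a class in $\Ho^3(Q,Z)$, natural in $Q$, which vanishes if and only if the homomorphism is induced by an extension of $G$ with quotient $Q$ \cite[IV.6]{Br}. Let $o\in\Ho^3(P,Z)$ be the class of the inclusion of $P$. As $mo=0$, the exact sequence
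$$0\to Z\xrightarrow{\ m\ }Z\to Z/mZ\to0$$
shows that $o$ is the image of some $c\in\Ho^2(P,Z/mZ)$ under the connecting map.

Let $1\to Z/mZ\to Q\to P\to1$ be the extension with class $c$. Then $Q$ is a finite $p$-group. The pull-back of this extension to $Q$ is split by the diagonal, so $c$ pulls back to zero, and therefore so does $o$. This gives an extension of $G$ with quotient $Q$ inducing $Q\to P\leq\Out(G)$.

Now divide by the finite normal subgroup of Lemma \ref{effective}. It centralizes $G$, so the image in $\Out(G)$ is still $P$. If $Z=1$ then $Q=P$, and the last assertion follows.
\end{proof}

\section{Smith theory with supports}\label{smith}

\noindent Fix a finite extension $\Gamma$ of $G$. By Serre's construction \cite[VIII.11]{Br} there is a finite dimensional $\Gamma$-CW-complex $X$ with finite stabilizers such that $X^H$ is contractible for every finite $H\leq\Gamma$. As usual, an element which preserves a cell fixes it pointwise. The group $G$ acts freely on $X$.

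Since $X$ may fail to be cocompact, we replace compact supports by the following ones. Call a set of cells \emph{thin} if it meets each $G$-orbit of cells in a finite set. Subsets, finite unions and $\Gamma$-translates of thin sets are thin.

For subcomplexes $Y'\subseteq Y\subseteq X$, let $C_t^*(Y,Y')$ consist of the cellular $F$-cochains on $Y$ which vanish on $Y'$ and have thin support. This is a cochain complex. Indeed, let $S$ be thin and let $\tau_1,\ldots,\tau_k$ be the cells in the cellular boundary of a cell $\sigma$. Only finitely many $g\in G$ carry some $\tau_i$ into $S$, so the coboundary of a cochain supported in $S$ is non-zero on only finitely many cells $g\sigma$.

We write $h^*(Y,Y')$ for the cohomology of $C_t^*(Y,Y')$, and $h^*(Y)$ when $Y'$ is empty. Thin cochains extend by zero, so there are long exact sequences for pairs and triples.

\begin{lemma}\label{centralizer}
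Let $H\leq\Gamma$ be finite and $C=C_G(H)$. Then $h^*(X^H)\cong\Ho^*(C,FC)$.
\end{lemma}
\begin{proof}
Suppose that $\sigma$ and $g\sigma$ are cells of $X^H$, with $g\in G$. For $x\in H$, both $x$ and $g^{-1}xg$ fix $\sigma$, and they have the same image in $\Gamma/G$. The finite group $\Gamma_\sigma$ embeds in $\Gamma/G$, so $g^{-1}xg=x$. Thus $g\in C$.

It follows that a set of cells of $X^H$ is thin if and only if it meets each $C$-orbit in a finite set. Hence $C_t^*(X^H)\cong\Hom_C(C_*(X^H),FC)$, where a cochain $\varphi$ corresponds to the map $\sigma\mapsto\sum_{g\in C}\varphi(g^{-1}\sigma)g$. Finally, $C_*(X^H)$ is a free resolution of the trivial $C$-module.
\end{proof}

Let $H\trianglelefteq K$ be finite $p$-subgroups of $\Gamma$, put $W=K/H$, and let $Y'\subseteq Y$ be $W$-invariant subcomplexes of $X^H$. Then $C_t^*(Y,Y')$ is a bounded complex of $FW$-modules, and we denote its hypercohomology by
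$$h_W^*(Y,Y'):=\Ho^*(W,C_t^*(Y,Y')).$$
These are graded $\Ho^*(W)$-modules, and they also have long exact sequences for pairs and triples.

\begin{lemma}\label{properties} With this notation:
\begin{itemize}
\item[i)] If $W$ acts freely on the cells of $Y$ outside $Y'$, then $h_W^j(Y,Y')=0$ for $j>\dim X$.
\item[ii)] If $h^*(Y,Y')$ is finite dimensional, so is each $h_W^j(Y,Y')$.
\item[iii)] If $h^*(Y)$ is one-dimensional and lies in degree $m$, then $h_W^*(Y)$ is a free $\Ho^*(W)$-module on one generator of degree $m$.
\item[iv)] If $W=A\times B$ and $A$ acts trivially on $Y$, then
$$h_W^*(Y,Y')\cong\Ho^*(A)\otimes h_B^*(Y,Y').$$
\end{itemize}
\end{lemma}
\begin{proof}
For i), choose representatives of the $W$-orbits of $i$-cells of $Y$ outside $Y'$, and let $U$ be the space of thin cochains supported on them. The closure properties of thin sets give $C_t^i(Y,Y')=\bigoplus_{w\in W}wU$, which is a free $FW$-module. So the hypercohomology is the cohomology of the complex of invariants, and that complex is zero above $\dim X$.

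Parts ii) and iii) follow from the spectral sequence
$$\Ho^i(W,h^j(Y,Y'))\Rightarrow h_W^{i+j}(Y,Y').$$
In iii) it has a single row, and a $p$-group acts trivially on a one-dimensional $F$-space. Part iv) is the K\"unneth formula.
\end{proof}

In view of Lemma \ref{centralizer}, the first assertion of the next lemma is part of \cite[Theorem C]{MP}. We include a proof because we also need the restriction maps.

\begin{lemma}\label{dimension}
For every finite $p$-subgroup $K\leq\Gamma$, the space $h^*(X^K)$ is one-dimensional. If $n(K)$ denotes the degree in which it lies, then $n(1)=n$, and $n(K)\leq n(H)$ whenever $H\leq K$.
\end{lemma}
\begin{proof}
For $K=1$ use Lemma \ref{centralizer} and Poincar\'e duality. Otherwise let $H$ be any subgroup of index $p$ in $K$. It is normal, and by induction $h^*(X^H)$ is one-dimensional.

The group $W=K/H$ acts freely on the cells of $X^H$ outside $X^K$. By Lemma \ref{properties} i), the restriction
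$$h_W^j(X^H)\to h_W^j(X^K)$$
is an isomorphism for large $j$. Each $\Ho^i(W)$ is one-dimensional. So for large $j$ the left side has dimension $1$, by iii), and the right side has dimension $\dim h^*(X^K)$, by iv). This proves the first assertion.

Both sides are now free $\Ho^*(W)$-modules of rank one, with generators in degrees $n(H)$ and $n(K)$. The restriction is not zero, so $n(H)\geq n(K)$. Any subgroup of $K$ is joined to $K$ by a chain with successive indices $p$.
\end{proof}

The function $n(-)$ satisfies Borel's formula. The argument is the classical one for homology spheres, applied to thin cochains.

\begin{proposition}\label{borel}
Let $H\trianglelefteq K$ be finite $p$-subgroups of $\Gamma$ with $K/H\cong C_p\times C_p$. If $H_0,\ldots,H_p$ are the subgroups lying strictly between $H$ and $K$, then
$$n(H)-n(K)=\sum_{i=0}^p\big(n(H_i)-n(K)\big).$$
\end{proposition}
\begin{proof}
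Put $W=K/H$. This group acts freely on the cells of $X^H$ outside $\bigcup_iX^{H_i}$, and any two of the $X^{H_i}$ intersect in $X^K$. By Lemma \ref{properties} i) and the exact sequence of a triple, for large $j$ we have
\begin{equation}\label{splitting}
h_W^j(X^H,X^K)\cong\bigoplus_{i=0}^p h_W^j(X^{H_i},X^K).
\end{equation}

For a given $i$ write $W=A\times B$ with $A=H_i/H$. Then $A$ acts trivially on $X^{H_i}$, and $B$ acts freely on its cells outside $X^K$. By parts i) and ii) of Lemma \ref{properties}, $h_B^*(X^{H_i},X^K)$ has finite total dimension. By part iv), the dimension of $h_W^j(X^{H_i},X^K)$ is bounded independently of $j$. So the dimensions of all the terms in (\ref{splitting}) are bounded.

Now let $L$ be $H$ or one of the $H_i$, and put $c=n(L)-n(K)$. By Lemma \ref{properties} iii), the restriction $h_W^*(X^L)\to h_W^*(X^K)$ may be identified with multiplication by some $e\in\Ho^c(W)$. Its kernel is a quotient of $h_W^*(X^L,X^K)$, so the homogeneous components of the kernel have bounded dimension.

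We claim that the kernel is zero. If $p=2$, then $\Ho^*(W)$ is a polynomial ring in two variables. Boundedness forces $e\neq0$, and the claim follows. If $p$ is odd, then $\Ho^*(W)=\Lambda(x,y)\otimes F[s,t]$. Let $e_0\in F[s,t]$ be the image of $e$ modulo the ideal $I=(x,y)$. If $e_0$ were zero, $e$ would annihilate $xyF[s,t]$, whose homogeneous components have unbounded dimension. So $e_0\neq0$. On each of the free $F[s,t]$-modules $I^k/I^{k+1}$ the element $e$ acts as $e_0$, hence injectively. As $I^3=0$, the claim follows.

Therefore $h_W^{j+1}(X^L,X^K)$ is the cokernel of the restriction in degree $j$. Since $\dim\Ho^i(W)=i+1$, for large $j$ this cokernel has dimension
$$(j-n(K)+1)-(j-n(L)+1)=n(L)-n(K).$$
Taking dimensions in (\ref{splitting}) gives the formula.
\end{proof}

\begin{corollary}\label{stabilizers}
If $\Gamma$ is effective and $E\leq\Gamma$ is an elementary abelian $p$-group of rank $s$, then $s\leq n-n(E)\leq n$.
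\end{corollary}
\begin{proof}
We use induction on $s$, the case $s=0$ being clear. Let $s\geq1$.

First, $n(E)<n$. Otherwise Lemma \ref{centralizer} gives $\cd C_G(E)\geq n$. Then $C_G(E)$ has finite index by Strebel's theorem, so $E\leq T(\Gamma)=1$, a contradiction.

Next, some subgroup $E'$ of index $p$ in $E$ has $n(E')>n(E)$. Suppose not. We show by induction on $|E:H|$ that $n(H)=n(E)$ for all $H\leq E$. This holds for index at most $p$. If the index is larger, choose $H<K\leq E$ with $|K:H|=p^2$. All the terms on the right in Proposition \ref{borel} vanish, so $n(H)=n(K)=n(E)$. For $H=1$ this contradicts $n(E)<n$.

Finally, by induction, $s-1\leq n-n(E')\leq n-n(E)-1$.
\end{proof}

\section{The case of an elementary abelian quotient}\label{elementary}

\noindent Corollary \ref{stabilizers} controls only the subgroups of $\Gamma/G$ which lift to $\Gamma$. For the others we need an estimate for free actions. It is the count of Mann and Su \cite{MS}, arranged so that the dimension of the complex does not enter.

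\begin{lemma}\label{free}
Let $A$ be an elementary abelian $p$-group of rank $\rho$ and $Y$ a connected, finite dimensional, free $A$-CW-complex. Assume that $\Ho^j(Y)=0$ for $j>n$ and that $\beta=\dim\Ho^*(Y)$ is finite. Then
$$n+\rho\leq(n+1)\sqrt\beta.$$
\end{lemma}
\begin{proof}
We may assume $\rho\geq1$. Let $N$ be the largest degree with $\Ho^N(Y/A)\neq0$. Every finite dimensional $FA$-module $U$ has a filtration with trivial factors, so the cohomology with local coefficients $\Ho^{N+1}(Y/A,U)$ is zero. Hence the augmentation $FA\to F$ induces a surjection
$$\Ho^N(Y)\cong\Ho^N(Y/A,FA)\to\Ho^N(Y/A).$$
Thus $N\leq n$, and $\Ho^{n+1}(Y/A)=0$.

In the spectral sequence $\Ho^i(A,\Ho^j(Y))\Rightarrow\Ho^{i+j}(Y/A)$, the term $\Ho^{n+1}(A)$ must therefore be killed by differentials. This gives
$$\dim\Ho^{n+1}(A)\leq\sum_{j=1}^n\dim\Ho^{n-j}(A,\Ho^j(Y)).$$
Filtering again, we have $\dim\Ho^i(A,U)\leq\dim U\cdot\dim\Ho^i(A)$. Moreover $\dim\Ho^i(A)=\binom{i+\rho-1}{i}$ is non-decreasing in $i$. So
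$$\binom{n+\rho}{n+1}\leq(\beta-1)\binom{n+\rho-2}{n-1}.$$
Since $\rho\geq1$, we conclude that
$$\Big(\frac{n+\rho}{n+1}\Big)^2\leq\frac{(n+\rho)(n+\rho-1)}{(n+1)n}\leq\beta-1.$$
\end{proof}

\begin{theorem}\label{quotient}
Let $\Gamma$ be an effective finite extension of $G$, and assume $n\geq2$. Then every elementary abelian $p$-subgroup of $\Gamma/G$ has rank at most $(n+1)\sqrt{b_p(G)}$.
\end{theorem}
\begin{proof}
Passing to a subgroup of $\Gamma$, we may assume that $E=\Gamma/G$ is elementary abelian, of rank $r$. With $X$ as in Section \ref{smith}, the quotient $B=X/G$ is a finite dimensional $E$-CW-complex and a $K(G,1)$.

The stabilizer in $E$ of the image of a cell $\sigma$ is $\Gamma_\sigma G/G\cong\Gamma_\sigma$. Choose a stabilizer $E_0$ of largest possible rank $s$. By Corollary \ref{stabilizers}, $s\leq n$. The complex $B^{E_0}$ is non-empty, and $E/E_0$ acts freely on it by the choice of $E_0$.

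Floyd's inequality says that for a $p$-group acting on a finite dimensional complex, the sum of the mod $p$ Betti numbers in degrees at least $i$ does not increase on passing to the fixed set. (See \cite[III.4]{Bre}; the proof uses only the cellular chain complex.) Taking $i=0$ and $i=n+1$ we get
$$\dim\Ho^*(B^{E_0})\leq b_p(G),\qquad \Ho^j(B^{E_0})=0\quad\text{for }j>n.$$

Let $Y$ be a component of $B^{E_0}$ and let $A\leq E/E_0$ be its stabilizer. Say $A$ has rank $\rho$ and index $p^k$, so that $r=s+\rho+k$. Put $\beta=\dim\Ho^*(Y)$. Then $Y$ has $p^k$ translates, so $p^k\beta\leq b_p(G)$. Using Lemma \ref{free}, the inequality $1+k/3\leq2^{k/2}$ and $n+1\geq3$, we obtain
$$\begin{aligned}
r\leq n+\rho+k&\leq(n+1)\sqrt\beta+k\leq(n+1)\sqrt\beta\,\Big(1+\frac k3\Big)\\
&\leq(n+1)\sqrt{2^k\beta}\leq(n+1)\sqrt{b_p(G)}.
\end{aligned}$$
\end{proof}

\section{Outer automorphism groups}\label{outer}

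\noindent We need two facts about finite groups.
\begin{itemize}
\item[(1)] If $A$ is a finite abelian $p$-group of rank at most $r$, every $p$-subgroup of $\Aut(A)$ can be generated by $r(5r-1)/2$ elements. This is due to P.~Hall, see \cite[Lemma 5]{Ro}.
\item[(2)] If every Sylow subgroup of a finite group can be generated by $d$ elements, then the group can be generated by $d+1$ elements. This is due to Guralnick \cite{Gu} and Lucchini \cite{Lu}.
\end{itemize}
Recall also that a maximal abelian normal subgroup of a finite $p$-group is its own centralizer.

\begin{proof}[Proof of Theorem A]
If $n=1$ then $G\cong\Z$ and $\Out(G)$ has order $2$, so the assertions hold. Assume $n\geq2$, and let $r$ be the integer part of $(n+1)\sqrt{b_p(G)}$.

Let $P\leq\Out(G)$ be a finite $p$-group, take $\Gamma$ as in Lemma \ref{lift}, and put $Q=\Gamma/G$. By Theorem \ref{quotient}, every abelian subgroup of $Q$ has rank at most $r$. If $G$ has trivial centre then $Q=P$, which proves i).

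In general, let $A$ be a maximal abelian normal subgroup of $Q$. Then $Q/A$ embeds in $\Aut(A)$. By (1), $Q$ can be generated by
$$r+\frac{r(5r-1)}2\leq3r^2\leq3(n+1)^2b_p(G)$$
elements, and so can its quotient $P$. This proves ii), and iii) follows from (2).
\end{proof}

\begin{proof}[Proof of Corollary B]
Thompson's group $V$ is infinite, simple and finitely presented, and it contains every finite symmetric group (see \cite{CFP}). By Theorem A it does not embed in $\Out(G)$. This proves i).

For ii) we use the standard normal generation argument, as in \cite{BV}. The alternating group $\Alt(m)$ contains an elementary abelian $3$-group of rank $\lfloor m/3\rfloor>3(n+1)^2b_3(G)$. It is simple, so by Theorem A every homomorphism from it to $\Out(G)$ is trivial.

Let $\phi:\SAut(F_m)\to\Out(G)$ be a homomorphism. It kills the subgroup $\Alt(m)$ of even permutations of a basis $x_1,\ldots,x_m$. The group $\SAut(F_m)$ is generated by the Nielsen automorphisms $\rho_{ij}:x_i\mapsto x_ix_j$ and $\lambda_{ij}:x_i\mapsto x_jx_i$, for $i\neq j$. The $\rho_{ij}$ are conjugate under $\Alt(m)$, so they all have the same image. Since $\rho_{13}$ lies in the commutator subgroup of $\langle\rho_{12},\rho_{23}\rangle$, that image is trivial. The same holds for the $\lambda_{ij}$, so $\phi$ is trivial. Finally, $\SL_m(\Z)$ is a quotient of $\SAut(F_m)$.
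\end{proof}

\begin{corollary}\label{minkowski}
The finite subgroups of $\Out(G)$ have bounded order if and only if the torsion elements of $\Out(G)$ have bounded order.
\end{corollary}
\begin{proof}
Suppose that the torsion elements have order at most $e$, and put $R=3(n+1)^2b(G)$. Let $P\leq\Out(G)$ be a non-trivial finite $p$-group and $A$ a maximal abelian normal subgroup of $P$. Then $p\leq e$, and $|A|\leq e^R$ by Theorem A. Also $|P|\leq|A|\,|\Aut(A)|$. So only finitely many primes occur, and the Sylow subgroups of finite subgroups have bounded order. The converse is clear.
\end{proof}

\section{Examples}\label{examples}

\noindent We finish with three examples which mark the limits of Theorem A.

\begin{example}
The rank cannot be bounded in terms of the dimension alone. Let $\Gamma$ be the fundamental group of a closed orientable surface of genus $g\geq2$, and let $G$ be the kernel of $\Gamma\to\Ho_1(\Gamma,F)$. Then $G$ is a surface group with trivial centralizer in $\Gamma$. Hence $\Gamma/G\cong C_p^{2g}$ embeds in $\Out(G)$, while $n=2$.
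\end{example}

\begin{example}
The order cannot be bounded in terms of $n$ and $b(G)$. Take a hyperbolic knot in $S^3$ with trivial Alexander polynomial, such as the Kinoshita--Terasaka knot, and let $M_k$ be its $k$-fold cyclic branched cover. Each $M_k$ is an integral homology sphere. For large $k$ it is hyperbolic, by Thurston's Dehn filling theorem. Then $G_k=\pi_1(M_k)$ has $n=3$, $b(G_k)=2$ and trivial centre. By the theorem of Borel quoted in the Introduction, the deck group $C_k$ embeds in $\Out(G_k)$.
\end{example}

\begin{example}
Theorem A fails for fundamental groups of closed manifolds which are not aspherical. The group $\pi=V*\langle t\rangle$ is finitely presented, so it is the fundamental group of a closed $4$-manifold. For $v\in V$, let $\alpha_v$ fix $V$ pointwise and send $t$ to $tv$. Then $v\mapsto\alpha_v$ is an injective homomorphism $V\to\Aut(\pi)$. The centralizer of $V$ in $\pi$ is trivial, so $\alpha_v$ is inner only for $v=1$. Thus $\Out(\pi)$ contains $V$, and with it every finite group.
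\end{example}

\end{document}
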